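\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem*{teono}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gp}{\mathbf G(\mathbb A_f^p)}
\newcommand{\Nb}{\overline N}
\newcommand{\nb}{\overline{\mathfrak n}}
\newcommand{\Fp}{F_{\mathfrak p}}
\newcommand{\Op}{\mathcal O_{\mathfrak p}}

\begin{document}

\title[Overconvergence of $p$-adic weights]{Overconvergence of $p$-adic weights over the $\mu$-ordinary locus of Shimura varieties}
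\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which $p$-adic weights are overconvergent on a Shimura variety of Hodge type at an odd prime of good reduction, and on Carayol's curves at an odd prime of arbitrary ramification. A representation of the Galois group of the Igusa tower defines a vector bundle with Frobenius on the $\mu$-ordinary locus. We prove that it extends to a strict neighbourhood if and only if its derivative vanishes on an explicit ideal. For a Shimura curve over a totally real field $F$, this says that the weight is locally $\Fp$-analytic. We also show that, except for partially algebraic weights, the Banach sheaves used to construct eigenvarieties cannot be replaced by Hecke equivariant bundles of finite rank.
\end{abstract}

\maketitle

\section*{Introduction}
Let $p$ be an odd prime. Since the work of Serre in \cite{Ser}, the weight of a $p$-adic modular form has been a continuous character $\chi$ of $\Z_p^\ast$. In Katz' theory \cite{Kat}, the group $\Z_p^\ast$ is the Galois group of the Igusa tower. Thus $\chi$ gives a line bundle on the ordinary locus of the modular curve, together with an isomorphism with its pullback under the canonical lift of Frobenius. Forms of finite slope, as in \cite{Col}, live on a strict neighbourhood of the ordinary locus. Andreatta, Iovita, and Stevens in \cite{AIS}, and Pilloni in \cite{Pil}, showed that Katz' bundle extends to such a neighbourhood for every $\chi$. Its Frobenius structure extends too, and this is what defines the operator $U$. The Siegel case is treated in \cite{AIP}.

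Many Shimura varieties have no ordinary points at $p$. They still have a $\mu$-ordinary locus, with an Igusa tower (see \cite{EM} and \cite{GHH}) and a canonical lift of Frobenius (see \cite{Moo}), and this lift is overconvergent (see \cite{Nat}). Every weight therefore defines a bundle with Frobenius on the $\mu$-ordinary locus, but the known extension results are of two different kinds. For Shimura curves over a totally real field $F$, Brasca used Faltings' duality \cite{Fal} to construct in \cite{Bra} overconvergent line bundles, for those characters of $\Op^\ast$ that are locally $\Fp$-analytic. These form a curve in a weight space of dimension $[\Fp:\Q_p]$. On the other hand, Hernandez in \cite{Her} for Picard surfaces, and Boxer and Pilloni in \cite{BP} in general, reach all weights, but with Banach sheaves of infinite rank.

The problem is to decide whether these restrictions are necessary: which bundles coming from the Igusa tower overconverge with their Frobenius structure? As far as we know, no weight had been shown not to overconverge in this sense. The classical obstruction, Crew's finiteness of local monodromy \cite{Cre}, concerns the connection. It already applies to the Hodge bundle of the modular curve, so it cannot distinguish the weights we are interested in. The closest results we know are in the theory of Lubin--Tate $(\varphi,\Gamma)$-modules, where Fourquaux and Xie \cite{FX}, Berger \cite{Ber}, and Takata \cite{Tak} relate overconvergence and analyticity of local Galois representations. In that theory, however, every character is overconvergent.

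We solve the problem for Shimura varieties of Hodge type with hyperspecial level, and for Carayol's curves with no condition on the ramification of $\mf p$. Let $\mf m$ be the Lie algebra, over $\mathbb C_p$, of the Galois group $M_0$ of the Igusa tower. It is a Levi subalgebra of the centralizer $\mf l$ of the Hodge cocharacter. Let $\mf s$ be the sum of the simple ideals of $\mf l$ that are not contained in $\mf m$. The answer is as follows (Theorem~\ref{teo: main}).
\begin{teono}
Let $\rho$ be a continuous finite dimensional representation of $M_0$ over $\mathbb C_p$. The bundle attached to $\rho$ extends, with its Frobenius structure, to a strict neighbourhood of the $\mu$-ordinary locus if and only if $d\rho$ vanishes on $\mf m\cap\mf s$. The extension is then unique, and it is equivariant for the Hecke operators away from $p$.
\end{teono}
The existence of the extension is a variant of the constructions recalled above. The new statements are the converse and the uniqueness. They imply that all weights overconverge only when $\mf m=\mf l$.

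One may try to use a bundle of larger rank, that has the bundle of $\rho$ only as its slope zero quotient. This is how automorphic vector bundles occur in Hida theory. We show that this is possible only for partially algebraic weights (Theorem~\ref{teo: finite rank}). For curves the two results read as follows (Corollary~\ref{coro: curves}).
\begin{teono}
Let $\chi\colon\Op^\ast\to\mathbb C_p^\ast$ be a continuous character, given near $1$ by $\prod_\sigma\sigma(a)^{k_\sigma}$, where $\sigma$ runs over the embeddings of $\Fp$ in $\mathbb C_p$. On Carayol's curve, $\chi$ is overconvergent if and only if $k_\sigma=0$ for all $\sigma\neq\id$. An overconvergent bundle of finite rank and weight $\chi$, with Frobenius and Hecke structures, exists if and only if $k_\sigma\in\Z_{\geq0}$ for all $\sigma\neq\id$. The smallest possible rank is then $\prod_{\sigma\neq\id}(k_\sigma+1)$.
\end{teono}

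In Section~\ref{sec: shim} we state what we use about the Hodge--Tate period map and the basic locus. Nothing there is new. Section~\ref{sec: bundles} contains the definitions.

In Section~\ref{sec: sections} we pull an overconvergent bundle back to infinite level. We use the fact that the inverse of Frobenius is contracting to extend the tautological sections given by the Igusa tower.

Section~\ref{sec: cont} shows that a function at infinite level is determined, near the $\mu$-ordinary locus, by its restriction to that locus. The estimate comes from Katz' expansions in powers of the Hasse invariant \cite{Kat}, and the point is that it does not depend on the level. It follows that an extension of the bundle of $\rho$ is automatically Hecke equivariant.

Section~\ref{sec: lie} contains the obstruction. Hecke equivariance lets us descend the bundle to a small polydisc in the basic stratum of the flag variety, where we differentiate the action of the $p$-adic group. The passage from Hecke invariance to invariance under a $p$-adic group goes back to Chai \cite{Cha}. Isotropy algebras of points of the flag variety are used at infinite level by Pan in \cite{Pan}.

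In Section~\ref{sec: exist} we construct the extensions, following the method of \cite{CHJ} and \cite{BP}. In Section~\ref{sec: ex} we make the results explicit for Shimura curves and for unitary groups.

\section{Shimura varieties and the period map} \label{sec: shim}
\begin{notation}
We write $C=\mathbb C_p$. Algebraic groups are denoted by bold letters, their $\Q_p$-points by the corresponding italic letters, and their Lie algebras \emph{over $C$} by Gothic letters. Rigid spaces are viewed as adic spaces, and groups act on the left.
\end{notation}
Let $\mb G$ be the group of a Shimura datum of Hodge type. We fix an embedding of the reflex field in $C$ and a compact open subgroup $K\subseteq G$, and we assume that we are in one of the following cases.
\begin{enumerate}
 \item[(I)] The subgroup $K$ is hyperspecial.
 \item[(II)] The datum is the unitary datum of \cite{Car}. It is attached to a totally real field $F$, a quaternion algebra split at exactly one real place and at a prime $\mf p\mid p$, and an imaginary quadratic field in which $p$ splits. The embedding induces $\mf p$, and we have $G=\Q_p^\ast\times\GL_2(\Fp)\times G'$ and $K=\Z_p^\ast\times\GL_2(\Op)\times K'$.
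\end{enumerate}
We fix a sufficiently small compact open subgroup $K^p\subseteq\Gp$. The Shimura variety of level $KK^p$ has a smooth model over the integers of a finite extension of $\Q_p$, by \cite{Kis} and \cite{Car}. Let $X$ be the generic fibre, over $C$, of its $p$-adic completion. This is the good reduction locus, and it is the whole variety in the compact case. Let $\tilde X$ be the inverse image of $X$ at infinite level at all primes. The group $G\times\Gp$ acts on $\tilde X$, and $\tilde X\to X$ is a torsor under $K\times K^p$.

Let $\Fl=\mb G_C/\mb Q$ be the target of the Hodge--Tate period map, with base point $x_0$. We now choose $\mb Q$, a Levi decomposition $\mb Q=\mb L\mb U$, a parabolic subgroup $\mb P=\mb M\mb N$ defined over $\Q_p$, and an element $t$ of the centre of $M$.

In case (I), we fix a Borel pair in the reductive model attached to $K$. We take $\mb Q$ standard, so it is defined by a dominant minuscule cocharacter $\mu$ with centralizer $\mb L$. Let $\nu$ be the sum of the Galois conjugates of $\mu$. We let $\mb P$ be the standard parabolic subgroup defined by $\nu$, we let $\mb M$ be the centralizer of $\nu$, and we put $t=\nu(p)^{-1}$.

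In case (II), $\mb P$ and $\mb M$ consist of the elements whose component in $\mathrm{Res}_{\Fp/\Q_p}\GL_2$ is upper triangular, respectively diagonal. For $\mb Q$ and $\mb L$ we impose the same conditions only at the given embedding $\id\colon\Fp\to C$. We put $t=\mathrm{diag}(\varpi^{-1},1)$, where $\varpi$ is a uniformizer.

In both cases $t$ may be multiplied by any fixed central element of $G$. We have $\mb M_C\subseteq\mb L$, and $\mb P$ is the intersection of the Galois conjugates of $\mb Q$. Hence $P$ is the stabilizer of $x_0$ in $G$, and $Gx_0=Kx_0$ by the Iwasawa decomposition. Let $\overline{\mb N}$ be opposite to $\mb N$. Conjugation by $t$ contracts $\overline{\mb N}$, and conjugation by $t^{-1}$ contracts $\mb N$. The big cell $\overline{\mb N}_Cx_0$ is Zariski open in $\Fl$, and $t$ contracts it to $x_0$.

We write $P_0$, $M_0$, $N_0$, and $\Nb_0$ for the intersections with $K$, and we set $\Nb_n=t^n\Nb_0t^{-n}$. For $n\geq1$ we have the Iwahori decomposition
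\[
K_n:=K\cap t^nKt^{-n}=\Nb_nM_0N_0.
\]
\begin{defi}
We let $\mf s$ be the sum of the simple ideals of $\mf l$ that are not contained in $\mf m$.
\end{defi}
We have $\mf l=(\mf l\cap\nb)\oplus\mf m\oplus(\mf l\cap\mf n)$ and $\mf q\cap\nb=\mf l\cap\nb$. It follows that $\mf s$ is the ideal of $\mf l$ generated by $\mf l\cap\nb$, that it contains $\mf l\cap\mf n$, and that $\mf m+\mf s=\mf l$.

Apart from the smooth model, we use only the following facts about Shimura varieties.
\begin{prop} \label{prop: input}
\leavevmode
\begin{enumerate}
 \item The space $\tilde X$ is perfectoid, quasi-compact and quasi-separated, and functions of finite level are locally dense in its structure sheaf. There is a $G$-equivariant and $\Gp$-invariant map $\pi\colon\tilde X\to\Fl$. The pullback of the $\mb L$-torsor $\mb G_C/\mb U\to\Fl$ descends to an \'etale $\mb L$-torsor on $X$.
 \item A rank one point $z$ of $\tilde X$ satisfies $\pi(z)\in Kx_0$ if and only if it reduces to the $\mu$-ordinary locus. This locus is open and dense in the special fibre.
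 \item There are a non-empty $G$-stable open subset $\Omega\subseteq\Fl$, a $p$-adic Lie group $J$, a $G$-equivariant pro-\'etale $J$-torsor $\mc M\to\Omega$, and a $G$-equivariant map $\Theta\colon\mc M\to\tilde X$ over $\Fl$. There is a subgroup $I\subseteq J$, with open closure, such that for every $\gamma\in I$ we have $\Theta\circ\gamma=\gamma^p\circ\Theta$ for some $\gamma^p\in\Gp$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is \cite[Theorem~4.1.1]{Sch} and \cite[Theorem~2.1.3 and Section~2.3]{CS}.

Consider (2) in case (II). There are finitely many supersingular points by \cite{Car}. The point $\pi(z)\in\mathbb P^1$ is the line given by the Hodge--Tate sequence of the $\varpi$-divisible group of height $2$ attached to $z$ (see \cite{Far} and \cite[Section~5]{Bra}). For ordinary $z$ it is spanned by the Tate module of the connected part, so it is $\Fp$-rational. For supersingular $z$ it lies in Drinfeld's half plane, by \cite{Far}.

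In case (I), density is \cite[Theorem~1.1]{Wor}. The map $\pi$ respects Newton strata at rank one points (see \cite[Section~4]{CS} and \cite{DHKZ}). So we have to see that the $\mu$-ordinary stratum of $\Fl$, which is non-empty and $G$-stable, is contained in $Gx_0$. This is a case of the Hodge--Newton decomposition of \cite{CFS}, and we recall the argument. A point $y$ of the stratum gives a modification of the trivial $\mb G$-bundle on the Fargues--Fontaine curve, whose Harder--Narasimhan vector is the Galois average of $\mu$. Its canonical reduction to $\mb P$ induces a reduction of the trivial bundle. We push both reductions along the character $\lambda=\det(\Ad|_{\mf n})$. The degrees we obtain are $\langle\mu,\lambda\rangle$ and some $d$, and
\[
\langle\mu,\lambda\rangle=d+\langle w\mu,\lambda\rangle,
\]
where $w$ is the relative position of $y$ and the reduction. We have $d\leq0$ by semistability, and $\langle w\mu,\lambda\rangle<\langle\mu,\lambda\rangle$ unless $w\mu=\mu$. Hence $d=0$, so the reduction is constant, given by some $gP\in G/P$. Moreover $w\mu=\mu$, so $y=gx_0$.

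For (3), we take for $\Omega$ the basic stratum and for $\mc M$ the basic Rapoport--Zink space at infinite level. It is a torsor over $\Omega$ under the group $J$ of self quasi-isogenies (see \cite[Lectures~23 and~24]{SW} and \cite{PR}). The uniformization theorem gives an equivariant map
\[
\mb I(\Q)\backslash\bigl(\mc M\times\Gp\bigr)\to\tilde X,
\]
where $\mb I$ is an inner form of $\mb G$ with $\mb I(\Q_p)=J$. See \cite[Theorems~6.30 and~6.36]{RZ} in case (II), and \cite{Kim} and \cite[Section~3.3]{HP} in case (I). We let $\Theta$ be its restriction to $\mc M\times\{1\}$, and we put $I=\mb I(\Q)$. The group $\mb I$ is unirational over $\Q$, so the closure of $I$ in $J$ has an interior point, and it is therefore open.
\end{proof}
\begin{lemma} \label{lemma: balls}
There is a quasi-compact open neighbourhood $B_0$ of $x_0$ in the big cell such that the $B_n=t^nB_0$ form a decreasing basis of neighbourhoods of $x_0$, and $B_n$ is $K_n$-stable for all large $n$.
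\end{lemma}
\begin{proof}
Let $A$ be any quasi-compact open neighbourhood of $x_0$ in the big cell, and put $B_0=\Nb_0M_0\cdot\bigcup_{k\geq0}t^kA$. We have $t^kA\subseteq A$ for large $k$, and a quasi-compact open subset has open stabilizer. So $B_0$ is a finite union of translates of $A$, and $tB_0\subseteq B_0$. For large $n$, the stabilizer of $B_0$ contains $\Nb_0M_0(t^{-n}N_0t^n)=t^{-n}K_nt^n$.
\end{proof}
From now on $n$ is always large, and we increase it when needed. We put
\[
Z_n=\pi^{-1}(B_n),\qquad Z=\pi^{-1}(x_0)=\varprojlim_nZ_n.
\]
These are quasi-compact perfectoid spaces. We have $tZ_n=Z_{n+1}$ and $tZ=Z$. By compactness of the constructible topology, every open neighbourhood of $Z$ contains some $Z_n$.

\section{Frobenius bundles and $p$-adic weights} \label{sec: bundles}
Let $X^{\ord}=Z/(P_0\times K^p)$ be the image of $\pi^{-1}(Kx_0)$ in $X$. By Proposition~\ref{prop: input}, it is the closure of the tube of the $\mu$-ordinary locus. A \emph{strict neighbourhood} is an open subset of $X$ that contains $X^{\ord}$. The \emph{Igusa tower} is the $M_0$-torsor $Z/(N_0\times K^p)\to X^{\ord}$. It trivializes the graded pieces of the slope filtration of the Tate module.

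We call an open subset $B\subseteq\Fl$ a \emph{$K_n$-neighbourhood} if it is $K_n$-stable, contains $x_0$, and does not meet $gB$ for any $g\in K\setminus K_n$. In this case $\pi^{-1}(B)/(K_n\times K^p)$ is a strict neighbourhood, and the inverse image of $X^{\ord}$ in $\pi^{-1}(B)$ is $\Nb_nZ$. The set $K_nx_0$ is open and closed in the compact set $Kx_0\cong K/P_0$, so every open subset containing $K_nx_0$ contains a $K_n$-neighbourhood.

Since $t^{-1}K_1t\subseteq K$, the action of $t^{-1}$ above a $K_1$-neighbourhood induces a map $\varphi$ from a strict neighbourhood to $X$, which preserves $X^{\ord}$. For a suitable choice of the central factor in $t$, this is the canonical lift of Frobenius. In case (II) it is the quotient by the canonical subgroup of \cite{Kas}.
\begin{defi}
A \emph{Frobenius bundle} is a vector bundle $E$ on a strict neighbourhood, with an isomorphism $\Phi\colon\varphi^\ast E\to E$ on a smaller one. Morphisms need only be defined on some strict neighbourhood. No connection is part of the data.
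\end{defi}
We write $\mc E$ for the pullback of $E$ to $Z_n$. The group $K_n\times K^p$ acts on $\mc E$, and it acts continuously on the Banach space $\mc E(Z_n)$. The map $\Phi$ identifies the fibres at $z$ and at $tz$, so we have an operator
\[
T\colon\mc E(Z_{k+1})\to\mc E(Z_k),\qquad(Ts)(z)=\Phi^{-1}(s(tz)),\qquad k\geq n.
\]
We also regard $T$ as an operator on $\mc E(Z_n)$ and on $\mc E(Z)$. It commutes with $K^p$, and
\begin{equation} \label{eq: T}
T\circ(tht^{-1})=h\circ T\qquad\text{for }h\in t^{-1}K_{n+1}t.
\end{equation}
This applies in particular to $h\in\Nb_nM_0$. Up to normalization, the operator $U$ is the trace of $T$.

A \emph{weight} is a continuous representation $\rho\colon M_0\to\GL(V)$ on a finite dimensional $C$-vector space. It is locally analytic, and $d\rho\colon\mf m\to\mathrm{End}(V)$ denotes the $C$-linear extension of its derivative. We view $\rho$ as a representation of $P_0$ trivial on $N_0$. Katz' bundle of weight $\rho$ on $X^{\ord}$ is the descent of $V\otimes\mc O_Z$, where $P_0$ acts diagonally, while $T$ and $\Gp$ act only on the second factor. A \emph{lattice} in a vector bundle is a locally free $\mc O^+$-submodule of full rank.
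\begin{defi} \label{defi: weight}
A Frobenius bundle \emph{of weight $\rho$} is a Frobenius bundle $E$ with a surjection $q\colon\mc E|_Z\to V\otimes\mc O_Z$ such that:
\begin{itemize}
 \item $q$ commutes with $P_0\times K^p$ and with $T$;
 \item $\mc E|_Z$ has a $T$-stable lattice $\mc E^+$ such that some power of $T$ is divisible by $p$ on the sheaf $\mc E^+\cap\ker(q)$.
\end{itemize}
If $q$ is an isomorphism, the second condition is automatic and we call $E$ an \emph{extension} of $\rho$. We say that $\rho$ is \emph{overconvergent} if it has an extension.
\end{defi}
\begin{defi}
A \emph{Hecke structure} on a Frobenius bundle of weight $\rho$ is an action of $\Gp$ on $\mc E$, over some $Z_n$, that extends the action of $K^p$ and commutes with $K_n$, $T$, and $q$.
\end{defi}
\begin{rmk}
The tube and its closure have locally the same rings of functions. So $\rho$ is overconvergent exactly when Katz' bundle on the tube extends, with its Frobenius structure, to a strict neighbourhood. We do not consider the cusps. This only makes our non-existence results stronger.
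\end{rmk}

\section{Sections fixed by Frobenius} \label{sec: sections}
\begin{lemma} \label{lemma: extend}
Let $E$ be a Frobenius bundle such that $\mc E|_Z$ has a $T$-stable lattice. For large $n$, the powers of $T$ are uniformly bounded on $\mc E(Z_n)$, and the restriction map $\mc E(Z_n)^{T=1}\to\mc E(Z)^{T=1}$ is bijective.
\end{lemma}
\begin{proof}
The sheaf $\mc O_Z^+/p^m$ is the restriction of $\mc O^+_{Z_n}/p^m$. Hence we can cover $Z$ by finitely many quasi-compact open subsets of $Z_n$, each with a basis of $\mc E$ that spans the given lattice on $Z$. The transition matrices and the matrices of $T$ are integral on $Z$. This is an open condition, so after increasing $n$ we get a $T$-stable lattice $\mc E^+$ on $Z_n$. The first statement follows.

Put $\mc E_m=\mc E^+/p^m$. Since all our spaces are spectral, we have
\[
\mc E_m(Z)=\varinjlim_k\mc E_m(Z_k).
\]
A $T$-invariant element of $\mc E_m(Z)$ therefore comes from a $T$-invariant $s\in\mc E_m(Z_k)$, for some $k\geq n$. Then $T^{k-n}s\in\mc E_m(Z_n)$ is a $T$-invariant extension. If $s\in\mc E_m(Z_n)$ is $T$-invariant and vanishes on $Z$, it vanishes on some $Z_k$, so $s=T^{k-n}(s|_{Z_k})=0$. This proves bijectivity modulo $p^m$. On an affinoid perfectoid space $\mathrm H^1(\mc O^+)$ is killed by $p$, so $\mc E^+=\varprojlim_m\mc E_m$. We conclude by taking the limit and inverting $p$.
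\end{proof}
\begin{prop} \label{prop: e}
Let $E$ be a Frobenius bundle of weight $\rho$. For large $n$, there is a unique linear map $e\colon V\to\mc E(Z_n)^{T=1}$ such that $q(e(v)|_Z)=v\otimes1$. The sections $e(v)$ are $K^p$-invariant, the induced map $V\otimes\mc O_{Z_n}\to\mc E$ is injective on every fibre, and
\begin{equation} \label{eq: e}
\bar um\cdot e(v)=e(\rho(m)v)\qquad\text{for }\bar u\in\Nb_n,\ m\in M_0.
\end{equation}
If $E$ has a Hecke structure, the sections $e(v)$ are $\Gp$-invariant.
\end{prop}
\begin{proof}
We first work on $Z$. Let $\mc K=\mc E^+\cap\ker(q)$. The operator $T$ is nilpotent on $\mathrm H^i(Z,\mc K/p^m)$, so $T-1$ is bijective on these groups. By the long exact sequence, $q$ gives a bijection from the $T$-invariant sections of $\mc E^+/p^m$ to those of $q(\mc E^+)/p^m$. In the limit we see that $v\otimes1$ has a unique $T$-invariant lift to $\mc E(Z)$. It extends uniquely to $Z_n$ by Lemma~\ref{lemma: extend}.

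The groups $M_0$ and $K^p$ commute with $T$ and with $q$, and so does $\Gp$ if it acts. By uniqueness, $e$ is equivariant for all of them. Injectivity on fibres is an open condition that holds on $Z$, so it holds on $Z_n$ for large $n$. Finally, for $\bar u\in\Nb_n$, equation~\eqref{eq: T} gives
\[
\bar u\cdot e(v)-e(v)=T^k\bigl((t^k\bar ut^{-k})\cdot e(v)-e(v)\bigr).
\]
As $k\to\infty$, the element $t^k\bar ut^{-k}$ tends to $1$ and $T^k$ stays bounded. Hence the left-hand side is $0$.
\end{proof}

\section{Analytic continuation and Hecke operators} \label{sec: cont}
A function on $\tilde X$ is only locally a limit of functions of finite level, so the identity theorem does not apply to it. We need an inequality that does not depend on the level.

Let $\mathrm{Spf}(R)$ be an open affine of the completed integral model, and let $f\in R$ be an element whose reduction is not a zero divisor. For $\delta\in p^{\Q}$ with $\delta\leq1$, we write $Y(\delta)$ for the affinoid $\{|f|\geq\delta\}$ in the generic fibre of $\mathrm{Spf}(R)$ over $C$. If $a$ is a function on a cover of $Y(\delta)$ and $\delta\leq\epsilon\leq1$, we write $|a|_\epsilon$ for the supremum of $|a|$ above $Y(\epsilon)$.
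\begin{lemma} \label{lemma: circles}
Let $\tilde Y\to Y(\delta)$ be a perfectoid torsor under a profinite group. Every $a\in\mc O(\tilde Y)$ satisfies $|a|_{\sqrt\delta}^2\leq|a|_1\,|a|_\delta$.
\end{lemma}
\begin{proof}
Suppose first that $a\in\mc O(Y(\delta))$. The ring $R/f$ is complete and flat over a discrete valuation ring, so $R=R'\oplus fR$ for some closed submodule $R'$. We can thus write uniquely
\[
a=b_0+\sum_{j\geq1}b_jf^{-j},\qquad b_0\in R\widehat\otimes C,\quad b_j\in R'\widehat\otimes C,\quad|b_j|\delta^{-j}\to0.
\]
The formula $\|a\|_\epsilon=\max_j|b_j|\epsilon^{-j}$ defines a Banach algebra norm on $\mc O(Y(\epsilon))$, and clearly $\|a\|_{\sqrt\delta}^2\leq\|a\|_1\|a\|_\delta$. Since $|a|_\epsilon=\lim_k\|a^k\|_\epsilon^{1/k}$, the inequality holds for $a$.

Suppose next that $a$ is a function on a finite Galois cover of $Y(\delta)$, with characteristic polynomial $x^d+a_1x^{d-1}+\cdots+a_d$. Then $|a|_\epsilon=\max_i|a_i|_\epsilon^{1/i}$ for every $\epsilon$, so the inequality holds again.

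By \cite[Lemma~10.1.6]{SW}, there is a cofiltered system of finite Galois covers of $Y(\delta)$ whose limit is affinoid perfectoid. We may replace $\tilde Y$ by its fibre product with this limit. Then $\mc O(\tilde Y)$ is the completion, for the supremum norm, of a union of rings of finite Galois covers. The lemma follows by continuity.
\end{proof}
\begin{prop} \label{prop: cont}
Every strict neighbourhood $W$ contains a strict neighbourhood $W'$ with the following property. If a function on a perfectoid torsor over $W$, under a profinite group, vanishes above $X^{\ord}$, then it vanishes above $W'$.
\end{prop}
\begin{proof}
We cover the formal model by finitely many open affines. The $\mu$-ordinary locus is dense in the special fibre, which is reduced. By prime avoidance, in each affine it is a finite union of dense principal open subsets. We thus get finitely many pairs $(R_i,f_i)$ as above such that
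\[
X^{\ord}=\bigcup_i\bigcap_{\delta<1}Y_i(\delta).
\]
By compactness, there is $\delta<1$ such that all the $Y_i(\delta)$ lie in $W$. By Lemma~\ref{lemma: circles}, we can take $W'=\bigcup_iY_i(\sqrt\delta)$.
\end{proof}
\begin{prop} \label{prop: hecke}
An extension of a weight $\rho$ is unique up to unique isomorphism, and it has a Hecke structure.
\end{prop}
\begin{proof}
Let $E$ be an extension. The map $e$ of Proposition~\ref{prop: e} trivializes $\mc E$ on $Z_n$. In this trivialization, $g\in K_n$ maps the fibre at $z$ to the fibre at $gz$ by a matrix $c(g,z)$. We have $c(g,\cdot)\in\GL(V\otimes\mc O(Z_n))$ and
\[
c(gh,z)=c(g,hz)\,c(h,z).
\]
By~\eqref{eq: e} we have $c(\bar um,z)=\rho(m)$ on all of $Z_n$. By Definition~\ref{defi: weight} we have $c(u,z)=1$ for $u\in N_0$ and $z\in Z$. Let $g\in K_n$ and $\bar u\in\Nb_n$, and write $g\bar u=\bar u'mu$ according to the Iwahori decomposition. We obtain
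\begin{equation} \label{eq: c}
c(g,\bar uz)=c(g\bar u,z)=\rho(m)\qquad\text{for all }z\in Z.
\end{equation}

Let $c'$ be the cocycle of a second extension, or else let $c'(g,z)=c(g,\gamma z)$ for some $\gamma\in\Gp$. In both cases~\eqref{eq: c} shows that $c(g,\cdot)-c'(g,\cdot)$ vanishes on $\Nb_nZ$. We choose a $K_n$-neighbourhood $B\subseteq B_n$ and apply Proposition~\ref{prop: cont} to the torsor $\pi^{-1}(B)$ over $W=\pi^{-1}(B)/(K_n\times K^p)$. The inverse image of $W'$ contains some $Z_k$. So $c=c'$ on $Z_k$, and $k$ depends neither on $g$ nor on $\gamma$.

In the first case, $e'\circ e^{-1}$ commutes with $K_k\times K^p$ and with $T$, so it descends to an isomorphism of extensions. It is unique because $e'$ is. In the second case, we let $\Gp$ act on $\mc E|_{Z_k}$ by fixing the sections $e(v)$. This action commutes with $T$ and $q$, and it commutes with $K_k$ because $c=c'$.
\end{proof}

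\section{The action of the Lie algebra} \label{sec: lie}
\begin{teo} \label{teo: finite rank}
Let $E$ be a Frobenius bundle of weight $\rho$ with a Hecke structure. There is an $\mf l$-module $W$, of dimension at most the rank of $E$, and an $\mf m$-equivariant injection
\[
(V,d\rho)\hookrightarrow W^{\mf l\cap\nb}.
\]
In particular, if $\rho$ is a character, then $d\rho(H_\alpha)\in\Z_{\leq0}$ for the coroot $H_\alpha$ of every root $\alpha$ in $\mf l\cap\mf n$.
\end{teo}
If the rank of $E$ is not constant, we mean its maximum. For the proof we fix $n$ and $e$ as in Proposition~\ref{prop: e}, and we first move the bundle to the flag variety.
\begin{lemma} \label{lemma: descent}
There are a closed polydisc $\mc D\subseteq B_n$, an open subgroup $H\subseteq K_n$ preserving $\mc D$, and a free $\mc O(\mc D)$-module $\mc W$, of rank at most that of $E$, with a continuous semilinear action of $H$. There is a linear map $e\colon V\to\mc W$ that is injective on every fibre and satisfies~\eqref{eq: e} for $\bar u$ and $m$ in $H$.
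\end{lemma}
\begin{proof}
We use Proposition~\ref{prop: input}(3). The set $\Omega$ meets the big cell and is stable under $t$, so it meets $B_n$. Let $\mc M_n\subseteq\mc M$ be the inverse image of $\Omega\cap B_n$. It is stable under $K_n\times J$, and $\Theta$ maps it to $Z_n$. We fix a compact open subgroup $J_0$ of the closure of $I$.

Let $S$ be the $C$-span of the sections $g\cdot e(v)$, for $g\in K_n$ and $v\in V$. Its elements are $\Gp$-invariant. We view them as sections of $\Theta^\ast\mc E$ on $\mc M_n$. Let $r$ be the largest dimension of the span of $S$ in a fibre. We choose $s_1,\ldots,s_r\in S$ that are independent at some point, and we let $\mc M'$ be the open locus where they are independent. For $s\in S$, the section $s\wedge s_1\wedge\cdots\wedge s_r$ vanishes at every point, so it is zero. On $\mc M'$ we can therefore write uniquely
\[
s=\sum_{i=1}^rf_i(s)s_i,\qquad f_i(s)\in\mc O(\mc M').
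\]

Let $\gamma\in I$. The identity $\Theta\circ\gamma=\gamma^p\circ\Theta$ and the Hecke structure give an isomorphism $\gamma^\ast\Theta^\ast\mc E\cong\Theta^\ast\mc E$ that fixes every element of $S$. Hence $\mc M'$ and the functions $f_i(s)$ are $I$-invariant. An open set that is stable under a dense subgroup of $J_0$ is stable under $J_0$, and the $f_i(s)$ are $J_0$-invariant by continuity. So they are functions on $\mc M'/J_0$, a non-empty open subset of the rigid space $\mc M/J_0$, which is \'etale over $\Omega$.

Since $C$ is algebraically closed, some open subset $\mc D\subseteq\mc M'/J_0$ maps isomorphically onto a closed polydisc in $B_n$. The group $K_n$ acts on $\mc M/J_0$, and the stabilizer $H$ of the quasi-compact open set $\mc D$ is open. Let $\mc W=\bigoplus_i\mc O(\mc D)s_i$, a module of sections of $\Theta^\ast\mc E$ above $\mc D$. It contains the restrictions of all the elements of $S$, so it is $H$-stable and it contains the $e(v)$. The inverse image of $\mc D$ in $\mc M$ is quasi-compact, so the maps $f_i\colon S\to\mc O(\mc D)$ are bounded for the norm of $\mc E(Z_n)$. Hence $g\mapsto f_i(g\cdot s_j)$ is continuous. The properties of $e$ come from Proposition~\ref{prop: e}.
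\end{proof}
\begin{proof}[Proof of Theorem~\ref{teo: finite rank}]
As $g\in H$ tends to $1$, the operator norm of $g-1$ on $\mc O(\mc D)$ tends to $0$, because this can be checked on the coordinates. By Lemma~\ref{lemma: descent}, the same holds on $\mc W$. Thus $H$ maps continuously to the Lie group of automorphisms of the Banach space $\mc W$. Such a homomorphism is locally analytic by \cite[Chapter~III, \S8, Theorem~1]{Bou}. We differentiate it and extend scalars to $C$. We obtain a representation of $\mf g$ on $\mc W$ such that
\[
\xi(fw)=\xi(f)w+f\,\xi(w)\qquad\text{for }\xi\in\mf g,\ f\in\mc O(\mc D),\ w\in\mc W,
\]
where $\mf g$ acts on $\mc O(\mc D)$ by the usual vector fields on $\Fl$.

Choose $y\in\mc D(C)$, and write $y=ax_0$ with $a\in\overline{\mb N}(C)$. The vector fields in $\Ad(a)\mf q$ vanish at $y$, so this Lie algebra acts on the fibre $W$ of $\mc W$ at $y$. We let $\xi\in\mf l$ act on $W$ as $\Ad(a)\xi$.

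By~\eqref{eq: e}, the algebra $\nb$ kills $e(v)$, and $\xi\cdot e(v)=e(d\rho(\xi)v)$ for $\xi\in\mf m$. If $\xi\in\mf l\cap\nb$, then $\Ad(a)\xi\in\nb$. If $\xi\in\mf m$, then $\Ad(a)\xi\in\xi+\nb$. It follows that $v\mapsto e(v)(y)$ is an $\mf m$-equivariant injection of $V$ in $W^{\mf l\cap\nb}$.

If $\rho$ is a character, the image of $V$ is a lowest weight line for the copy of $\mf{sl}_2$ attached to $\alpha$. This gives the last statement.
\end{proof}

\section{The overconvergent weights} \label{sec: exist}
\begin{prop} \label{prop: exist}
If $d\rho$ vanishes on $\mf m\cap\mf s$, then $\rho$ is overconvergent.
\end{prop}
\begin{proof}
Let $\mb S\subseteq\mb L$ be the connected normal subgroup with Lie algebra $\mf s$, and put $\mb L'=\mb Q/\mb U\mb S$. We write $g\mapsto\bar g$ for the quotient map. It kills $\mb N_C$ and $\overline{\mb N}_C\cap\mb Q$, and it is surjective on $\mb M_C$. In particular $\bar t$ is central. Over the big cell, the $\mb L'$-torsor $\mb G_C/\mb U\mb S\to\Fl$ has the section $\theta(ax_0)=a\mb U\mb S$, for $a\in\overline{\mb N}_C$. The formula $g\theta(y)=\theta(gy)j(g,y)$ defines a cocycle $j$ with values in $\mb L'$. It is trivial for $g\in\Nb$, it equals $\bar m$ for $m\in M$, and $j(u,x_0)=1$ for $u\in N$. As $\bar t$ is central, we have $j(tgt^{-1},ty)=j(g,y)$.

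By assumption, $d\rho$ is a representation of $\mf l/\mf s$. Take a small enough $M_0$-stable $\mc O_C$-lattice $\Lambda\subseteq\mf l/\mf s$. Then $\mc H=\exp(\Lambda)$ is an open affinoid subgroup of $\mb L'$, with an analytic representation $\rho^{\an}(\exp\xi)=\exp(d\rho(\xi))$. For $m\in M_0$ we have
\[
\rho^{\an}(\bar mh\bar m^{-1})=\rho(m)\rho^{\an}(h)\rho(m)^{-1}.
\]
Choose an open normal subgroup $M_1\subseteq M_0$ such that $\bar m\in\mc H$ and $\rho(m)=\rho^{\an}(\bar m)$ for all $m\in M_1$. On the group of pairs $(m,h)\in M_0\times\mb L'$ with $\bar m^{-1}h\in\mc H$, the map
\[
r(m,h)=\rho(m)\,\rho^{\an}(\bar m^{-1}h)
\]
is then a homomorphism, trivial on $M_1\times\{1\}$.

Let $m(g)\in M_0$ be the middle factor of $g\in K_n$. Since $N_0$ is compact, for large $n$ the map $K_n\to M_0/M_1$ given by $m(\cdot)$ is a homomorphism, and $j(N_0,B_n)\subseteq\mc H$. Hence
\[
c(g,y)=r(m(g),j(g,y)),\qquad g\in K_n,\ y\in B_n,
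\]
is a cocycle. It satisfies $c(g,x_0)=\rho(g)$ for $g\in P_0$, and $c(tgt^{-1},ty)=c(g,y)$ for $g\in t^{-1}K_{n+1}t$. For $g$ near $1$ it equals $\rho^{\an}(j(g,y))$. We let $K_n$ act on $\mc E=V\otimes\mc O_{Z_n}$ through $c(g,\pi(z))$, and we let $T$ and $K^p$ act on the second factor. Then~\eqref{eq: T} holds, and $\mc E|_Z$ is the pullback of Katz' bundle.

It remains to descend $\mc E$ to the rigid space $Z_n/(K_n\times K^p)$. By \'etale descent, it is enough to find, \'etale locally, a basis fixed by an open subgroup. By Proposition~\ref{prop: input}(1), our $\mb L'$-torsor comes from finite level, so \'etale locally it has a section $\theta_0$ of finite level. Write $\pi^\ast\theta=\theta_0h$. The group $\mb L'$ is smooth and functions of finite level are locally dense, so we can locally approximate $h$ by a map of finite level. After multiplying $\theta_0$ by this map, we may assume that $h$ takes values in $\mc H$. For $g$ near $1$, the invariance of $\theta_0$ gives $j(g,\pi(z))=h(gz)^{-1}h(z)$. So the sections $\rho^{\an}(h)^{-1}v$, for $v\in V$, are fixed by an open subgroup.

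By~\eqref{eq: T}, the operator $T$ descends as well. Restricting to a $K_n$-neighbourhood contained in $B_n$, we obtain an extension of $\rho$.
\end{proof}
\begin{teo} \label{teo: main}
A weight $\rho$ is overconvergent if and only if $d\rho$ vanishes on $\mf m\cap\mf s$. In this case its extension is unique up to unique isomorphism, and it has a Hecke structure.
\end{teo}
\begin{proof}
By Propositions~\ref{prop: hecke} and~\ref{prop: exist}, we only have to show that the condition is necessary. Let $E$ be an extension of $\rho$. It has a Hecke structure by Proposition~\ref{prop: hecke}, so Theorem~\ref{teo: finite rank} applies. The rank of $E$ is $\dim V$, hence $V=W^{\mf l\cap\nb}=W$. The kernel of the action of $\mf l$ on $W$ is an ideal that contains $\mf l\cap\nb$, so it contains $\mf s$. Since $\mf m$ acts on $W$ by $d\rho$, we are done.
\end{proof}
\begin{coro}
All weights are overconvergent if and only if $\mb Q$ is defined over $\Q_p$. If it is not, the character $\det(\Ad|_{\mf n})$ of $M_0$ is not overconvergent.
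\end{coro}
\begin{proof}
The group $\mb Q$ is defined over $\Q_p$ exactly when $\mf l=\mf m$, that is when $\mf s=0$. Otherwise there is a root $\alpha$ in $\mf l\cap\mf n$. Its coroot lies in $\mf m\cap\mf s$ and pairs positively with the sum of the roots in $\mf n$.
\end{proof}
\begin{rmk}
In Theorem~\ref{teo: main} the Hecke structure is a conclusion, while in Theorem~\ref{teo: finite rank} it is an assumption. We do not know whether it can be dropped when $\ker(q)\neq0$.
\end{rmk}

\section{Shimura curves and unitary groups} \label{sec: ex}
Suppose first that we are in case (II). The Tate module of the \'etale quotient of the $\varpi$-divisible group gives an $\Op^\ast$-torsor over $X^{\ord}$. Through it, a continuous character $\chi\colon\Op^\ast\to C^\ast$ defines the weight $\mathrm{diag}(a,d)\mapsto\chi(d)$, which we denote again by $\chi$. We write $d\chi=\sum_\sigma k_\sigma\sigma$, with $k_\sigma\in C$.
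\begin{coro} \label{coro: curves}
\leavevmode
\begin{enumerate}
 \item The weight $\chi$ is overconvergent if and only if it is locally $\Fp$-analytic, that is, $k_\sigma=0$ for all $\sigma\neq\id$.
 \item There is a Frobenius bundle of weight $\chi$ with a Hecke structure if and only if $k_\sigma\in\Z_{\geq0}$ for all $\sigma\neq\id$. The smallest rank of such a bundle is $\prod_{\sigma\neq\id}(k_\sigma+1)$.
\end{enumerate}
\end{coro}
\begin{proof}
Here $\mf s=\bigoplus_{\sigma\neq\id}\mf{sl}_2$, and $\mf m\cap\mf s$ is spanned by the elements $H_\sigma=\mathrm{diag}(1,-1)$ of these factors. We have $d\chi(H_\sigma)=-k_\sigma$, so (1) follows from Theorem~\ref{teo: main}.

The condition in (2) is necessary by Theorem~\ref{teo: finite rank}. The lowest weight line given by that theorem generates an $\mf s$-module of dimension $\prod_{\sigma\neq\id}(k_\sigma+1)$, and this bounds the rank from below.

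Conversely, for $\sigma\neq\id$ the standard representation of $\GL_2$ at $\sigma$ is a representation of $\mb L$. By Proposition~\ref{prop: input}(1), it defines a vector bundle $E_\sigma$ on $X$ whose pullback to $\tilde X$ is $C^2\otimes\mc O$, with $G$ acting diagonally. The action of $t^{-1}$, divided by a scalar, gives a Frobenius structure for which $T$ acts on $C^2$ by $\mathrm{diag}(\sigma(\varpi),1)$. With the projection on the second coordinate, $E_\sigma$ has weight $\sigma$, and it has an obvious Hecke structure. The character $\chi'=\chi\prod_{\sigma\neq\id}\sigma^{-k_\sigma}$ has an extension $E'$ by (1). Then $E'\otimes\bigotimes_{\sigma\neq\id}\mathrm{Sym}^{k_\sigma}E_\sigma$ has weight $\chi$ and the required rank.
\end{proof}
\begin{rmk}
The duals of the canonical subgroups, used in \cite{Bra}, give the weight $\mathrm{diag}(a,d)\mapsto\chi(a)^{-1}$. It has the same derivative on the $H_\sigma$, so part (1) applies to it as well. Hence the weight space of \cite{Bra} contains all the characters for which an overconvergent line bundle exists.
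\end{rmk}
Finally, let $\mb G$ be a unitary similitude group of signature $(a,b)$, with $1\leq a<b$, for an imaginary quadratic field in which $p$ is inert, and let $K$ be hyperspecial. Leaving aside the similitude factor, we can choose coordinates such that $\mf q$ is block upper triangular and
\[
\mf l=\mf{gl}_a\oplus\mf{gl}_b,\qquad\mf m=\mf{gl}_a\oplus\mf{gl}_{b-a}\oplus\mf{gl}_a,\qquad\mf s=\mf{sl}_b.
\]
The derivative of a character $\chi$ of $M_0$ is $k_i$ times the trace on the $i$-th block of $\mf m$, for some $(k_1,k_2,k_3)\in C^3$.
\begin{coro}
The character $\chi$ is overconvergent if and only if $k_2=k_3$. If $k_3-k_2\notin\Z_{\geq0}$, there is no Frobenius bundle of weight $\chi$ with a Hecke structure, of any finite rank.
\end{coro}
\begin{proof}
The restriction of $d\chi$ to $\mf m\cap\mf s$ is $k_2-k_3$ times the trace of the second block. It takes the value $k_2-k_3$ on the coroots of $\mf l\cap\mf n$. We apply Theorems~\ref{teo: main} and~\ref{teo: finite rank}.
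\end{proof}
For $(a,b)=(1,2)$ these are the Picard surfaces of \cite{Her}. Their Igusa tower is abelian, and yet a general weight requires a sheaf of infinite rank.

\end{document}
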